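# Almost Nested Satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability is decided in linear time for formulas that become nested, or more generally of bounded treewidth, after a bounded number of rounds of branching in which each connected component may branch in its own way. The clauses may have any length, the total number of branching variables may be unbounded, and no ordering or decomposition needs to be supplied. The solutions can also be counted.

&nbsp;

A *formula* $F$ consists of finitely many boolean variables and a list of clauses, each a set of literals on distinct variables. We identify $F$ with its incidence graph, whose vertices are the variables and clauses, and in which each clause is adjacent to its variables. Thus we may speak of the components and the treewidth of $F$. The size $|F|$ is the number of vertices plus the number of edges.

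To *set* a variable is to remove it, together with the clauses that its value satisfies and the literals that its value falsifies. Empty clauses are kept, and clauses that become equal are not merged, so what remains is an induced subgraph. A formula has two *offspring* at a variable, obtained by setting it false or true. It has one offspring at a clause, obtained by deleting that clause. For $t\ge1$ define

$$
\operatorname{depth}_t(F)=\begin{cases}
0,&\text{if $F$ has treewidth at most $t$;}\\
\max_C\operatorname{depth}_t(C),&\text{otherwise, if $F$ is disconnected;}\\
1+\min_v\max_{F'}\operatorname{depth}_t(F'),&\text{otherwise.}
\end{cases}
$$

Here $C$ runs over the components of $F$, $v$ over its vertices, and $F'$ over its offspring at $v$. If $v$ were required to be a variable, this would be the *backdoor depth* of Mählmann, Siebertz, and Vigny [12], with bounded treewidth as the base class. Allowing clauses can only make the depth smaller.

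For example, take an $n\times n$ grid of variables and one more variable $x$. Give each horizontal edge $yz$ the clause $\{y,z,x\}$, and each vertical edge the clause $\{y,z,\bar x\}$. This *block*, which comes from [8], has treewidth at least $n$, but either value of $x$ turns it into a forest. Now take $n$ disjoint blocks and a new variable $x_0$. Link every two corresponding grid variables $y,y'$ of different blocks by clauses $\{y,q,x_0\}$ and $\{q,y',\bar x_0\}$, with a new variable $q$ for each link. Either value of $x_0$ breaks all the links, so the resulting formula has $\operatorname{depth}_1\le2$. Yet any assignment to fewer than $n$ variables leaves some block intact.

Knuth [1] decided satisfiability in linear time for *nested* clauses, assuming that they are presented in a suitable order; related classes were treated in [2] and [3]. Nested formulas have treewidth at most 3 [4], hence $\operatorname{depth}_3=0$. For any formula of bounded treewidth, satisfiability can be decided in linear time, and the solutions can be counted with a linear number of arithmetic operations [5, 6]. Later work has gone in two directions.

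The first concerns *strong backdoors*, sets of variables all of whose assignments lead into an easy class. Gaspers and Szeider treated backdoors of bounded size into nested formulas [7] and then, in cubic time, into treewidth $t$ [8]. Fomin et al. [9] reached linear time for clauses of bounded length. Recently Bilyk et al. [10] found minimum backdoors of bounded size into forests in linear time. Dreier et al. [11] gave a linear-time algorithm for *weak* backdoors of bounded size, where one good assignment suffices, in formulas that exclude a fixed signed semi-ladder. A strong backdoor of size $k$ gives depth at most $k$, while our example has no small backdoor of either kind.

The second direction bounds the depth instead of the size. This was done in [12] when the easy formulas have no variables, and by Dreier, Ordyniak, and Szeider [13] when they are Horn, dual Horn, or 2CNF. Those results do not cover all nested formulas: a single clause with $n$ positive and $n$ negative literals has backdoor depth at least $n-1$ into each of these classes.

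Exhaustive search handles $\operatorname{depth}_t\le d$ in time $|F|^{O(d)}$. I know of no earlier algorithm whose exponent is independent of $d$, even for $t=1$. We will see that the exponent can be 1.

A *branching tree* of width $w$ for a connected formula is either a leaf, carrying a tree decomposition of width at most $w$, or a root labeled with a vertex $v$, having one such subtree for each component of each offspring at $v$.

**Theorem.** *For all $d,t\ge1$ there are computable constants $w$ and $\Delta=2^{O((d+t)^2)}$, and a deterministic algorithm that, given any formula $F$, does one of two things in $O(|F|)$ steps on a RAM:*

*(a) it reports correctly that $\operatorname{depth}_t(F)>d$; or*

*(b) it finds a branching tree of width $w$ and height at most $\Delta$ for every component of $F$, and decides whether $F$ is satisfiable.*

*In case (b) the satisfying assignments can be counted with $O(|F|)$ arithmetic operations. The implied constants are computable functions of $d$ and $t$.*

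Taking $t=3$ extends Knuth's theorem to all formulas of bounded depth above the nested ones. The theorem also replaces the bounded size and cubic time of the satisfiability and counting algorithms in [8] by bounded depth and linear time.

Several ingredients are borrowed. Disjoint obstructions are taken from a grid minor as in [8]. The aim of finding a few vertices that include a backdoor variable, or a clause it satisfies, appears in [9] and [11]. The game formulation comes from [13], and Lemma 3 adapts the shortest-path construction of that paper's separator obstructions. The main new steps are the tournament of Lemma 5 and the recursion of Lemma 6.

## 1. Structure of shallow formulas

Fix $d$ and $t$, and write depth for $\operatorname{depth}_t$. We will use two standard facts: a minor of a graph of treewidth at most $t$ has treewidth at most $t$, and an $n$-vertex graph of treewidth at most $t$ has at most $tn$ edges.

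A vertex that attains the minimum in the definition of depth is called *optimal*. A *reduct* of $F$ is obtained by setting some variables and deleting some clauses. Every component of a reduct is itself a reduct.

**Lemma 1.** *If $J$ is a reduct of $F$, then $\operatorname{depth}(J)\le\operatorname{depth}(F)$. The inequality is strict if $F$ is connected, has treewidth greater than $t$, and has an optimal vertex that is not in $J$.*

*Proof.* Use induction on the number of vertices of $F$. The case of treewidth at most $t$ is clear. Since depth is always the maximum over components, we may assume that $J$ and $F$ are connected. Let $p$ be optimal for $F$. If $p\notin J$, then $J$ is a reduct of an offspring of $F$ at $p$, so its depth is smaller. If $p\in J$, each offspring of $J$ at $p$ is a reduct of the corresponding offspring of $F$, so it has depth at most $\operatorname{depth}(F)-1$. ∎

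**Lemma 2.** *If $\operatorname{depth}(F)\le d$, every $n$-vertex subgraph of $F$ has at most $(2^d(t+1)-1)\,n$ edges.*

*Proof.* The bound holds when the treewidth is at most $t$, and it adds over components. Otherwise let $p$ be optimal. At most $n$ edges of the subgraph meet $p$. Every other edge survives in at least one offspring at $p$, because no clause contains complementary literals. By induction on $d$, the total is at most $n+2(2^{d-1}(t+1)-1)\,n$. ∎

Let
$$a=2^{d+1}(t+1).$$
By Lemma 2 we can dismantle $F$, in linear time, by repeatedly removing a vertex of degree less than $a$. If this process gets stuck, the depth exceeds $d$. Let $v^+$ consist of $v$ and the neighbors it still has when it is removed. Then $|v^+|\le a$, and

$$u\in v^+\ \text{ or }\ v\in u^+\qquad\text{whenever $u$ and $v$ are equal or adjacent.}\tag{1}$$

Now consider a game on a connected formula $F$. The first *position* is $F$. In a *move* we name a vertex of the current position. An opponent then chooses an offspring at that vertex, and a component of that offspring, which becomes the next position. The positions of a play form a decreasing sequence of connected induced subgraphs of $F$.

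For the rest of this section and in Section 2, assume that $F$ is connected and has depth at most $d$. Fix any finite play, and let $\rho$ be an assignment to all variables of $F$ that agrees with the values chosen in that play. We define subgraphs
$$F=G_0\supseteq G_1\supseteq\cdots\supseteq G_d$$
as follows. In each component $C$ of $G_{j-1}$ whose treewidth exceeds $t$, choose an optimal vertex $p$, and call it a *pivot of level $j$*. If $p$ is a clause, let $D(p)=\{p\}$. If $p$ is a variable, let $D(p)$ consist of $p$ and the clauses of $C$ satisfied by the value $\rho(p)$. Thus $C-D(p)$ is an offspring of $C$. Remove all these sets $D(p)$ from $G_{j-1}$ to obtain $G_j$.

Each component of $G_j$ has depth at most $d-j$, so $G_d$ has treewidth at most $t$. The vertices of $D(p)$ are said to be *marked*, and they have the same level as $p$. Notice that every marked variable is a pivot. The algorithm will know nothing about pivots or marks; they occur only in its analysis.

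The play and the marks are related by the following fact:

$$\text{A position that contains a vertex of $D(p)$ also contains $p$.}\tag{2}$$

For suppose it contains $v\in D(p)$, where $v\ne p$. Then $p$ is a variable and $v$ is a clause satisfied by $\rho(p)$. No earlier move was at $p$, since such a move would have removed $v$. A move at any other vertex leaves $p$ in the offspring, adjacent to $v$ and therefore in the same component. This proves (2). It follows that any two vertices of $D(p)$ in a position are at distance at most 2 in that position.

Given a position $J$ and a nonempty set $U=\{u_1,\ldots,u_r\}$ of its vertices, let us connect $U$ greedily. Start with $T_1=\{u_1\}$. For $i>1$, let $P_i$ be a shortest path in $J$ from $u_i$ to $T_{i-1}$, and let $T_i=T_{i-1}\cup P_i$. Define $Y(J,U)$ to consist of $U$ and the last three vertices of each $P_i$ (all its vertices, if it has fewer). This set has at most $4|U|$ elements, and it is found in $O(|U|\,|J|)$ steps.

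**Lemma 3.** *Let $0\le j\le d$. If $Y(J,U)$ contains no marked vertex of level at most $j$, then $U$ lies in at most $4^j$ components of $G_j$.*

*Proof.* Write $Y=Y(J,U)$ and $T=T_r$. The graph $T$ is a tree, and its vertices outside $Y$ have degree 2 in $T$, because $Y$ contains both ends of every $P_i$.

Let $p$ be a pivot of level at most $j$ such that $D(p)$ meets $T$, and let $i$ be least such that $D(p)$ meets $T_i$. Then $i>1$, since $u_1\in Y$. A vertex of $D(p)$ on a later path $P_k$ would be within distance 2 of $T_{k-1}$. It would therefore be one of the last three vertices of $P_k$, and would belong to $Y$, contrary to hypothesis. So $D(p)\cap T$ lies on $P_i$. Since $P_i$ is a shortest path, $D(p)\cap T$ has at most three vertices, each of degree 2 in $T$.

For $1\le l\le j$, each component of the forest $T\cap G_{l-1}$ lies in one component of $G_{l-1}$. In passing to $G_l$ it loses vertices of at most one set $D(p)$, so it breaks into at most four parts. Hence $T\cap G_j$ has at most $4^j$ components, and it contains $U$. ∎

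## 2. An algorithm

Our first task is to find a bounded set that contains a marked vertex. Put
$$h=2t+3,\qquad N=d\,4^d(a+h),\qquad g=ha+d+th^2 .$$
The following lemma combines three published results.

**Lemma 4.** *There is a computable $w\ge t$, and a linear-time algorithm that finds, in any graph, either a tree decomposition of width at most $w$ or $N$ disjoint connected subgraphs of treewidth greater than $t$.*

*Proof.* Let $r=N(t+1)$. By the grid theorem [14], there is a computable $w\ge t$ such that every graph of treewidth greater than $w$ has an $r\times r$ grid minor. For fixed $w$, the linear-time algorithm of Perković and Reed [15] returns either a tree decomposition of width at most $w$, or a subgraph of treewidth greater than $w$ together with a decomposition of that subgraph of width at most $2w$. Given a decomposition of bounded width, a model of a fixed minor can be found in linear time [16]. So in the second case we obtain a model of the grid. The grid contains $N$ disjoint $(t+1)\times(t+1)$ subgrids, each of treewidth $t+1$, and their models are the required subgraphs. ∎

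Suppose Lemma 4 finds subgraphs $H_1,\ldots,H_N$ in a position $J$. List the vertices of each $H_i$ so that every vertex after the first is adjacent to an earlier one, and let $u_i$ be the first. For each variable $z$ of $J$, let $\mathit{pos}_i(z)$ be the place in this list of the first clause $c$ with $z\in c^+$. If there is no such clause, let $\mathit{pos}_i(z)=\infty$.

We now hold a tournament for every $h$-element set $I\subseteq\{1,\ldots,N\}$. Say that $z$ *beats* $z'$ if
$$\mathit{pos}_i(z)\le \mathit{pos}_i(z')\qquad\text{for at least $t+2$ indices } i\in I .$$
Of any two variables at least one beats the other, since $h=2t+3$. The variables of $J$ enter a pool one at a time. Whenever the pool has $2g+2$ members, we discard one that is beaten by more than $g$ of the others. Such a member exists because $\binom{2g+2}{2}>g(2g+2)$.

Let $S(J)$ be the union of $Y(J,\{u_1,\ldots,u_N\})$ and the final pools of all the tournaments. It is computed in $O(|J|)$ steps, and its size is at most
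$$b=4N+(2g+1)\binom Nh .$$

**Lemma 5.** *The set $S(J)$ contains a marked vertex.*

*Proof.* We may assume that $Y(J,\{u_1,\ldots,u_N\})$ contains none. By Lemma 3, the $u_i$ then lie in at most $4^d$ components of $G_d$.

If $L$ is a component of $G_d$, call a pivot an *ancestor* of $L$ if it was chosen in a component that contains $L$. There are at most $d$ ancestors. Every marked vertex adjacent to $L$ belongs to $D(p)$ for some ancestor $p$; for if its level is $j$, it lies in the same component of $G_{j-1}$ as $L$.

Each $H_i$ contains a marked vertex, since its treewidth exceeds $t$. Let $c_i$ be the first marked vertex in its list, and let $Q_i$ be the set of earlier vertices. Then $Q_i$ is nonempty and connected, it lies in the component $L_i$ of $G_d$ that contains $u_i$, and $c_i$ is adjacent to it. Hence $c_i\in D(p_i)$ for an ancestor $p_i$ of $L_i$.

There are at most $d\,4^d$ different pairs $(L_i,p_i)$, so some pair $(L,p)$ occurs for at least $a+h$ indices. The vertices $c_i$ are distinct, and at most $a$ of them belong to $p^+$. We can therefore choose a set $I$ of $h$ of these indices with $c_i\notin p^+$ for all $i\in I$. For these indices $c_i\neq p$, so $p$ is a variable and $c_i$ is a clause adjacent to it. By (1) we have $p\in c_i^+$, and by (2) we have $p\in J$. Thus $\mathit{pos}_i(p)$ is at most the place of $c_i$, for every $i\in I$.

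Consider a variable $z$ that beats $p$ in the tournament for $I$. Either $z\in c_i^+$ for some $i\in I$, which accounts for at most $ha$ variables, or $z$ is adjacent to at least $t+2$ of the sets $Q_i$ with $i\in I$. A marked variable of the second kind is an ancestor of $L$, so there are at most $d$ of them. The unmarked variables of the second kind lie in $L$, and we count them by using the fact that $L$ has treewidth at most $t$.

Suppose $r$ of them lie outside all the $Q_i$ with $i\in I$. Contracting those $h$ sets gives a minor of $L$ with $r+h$ vertices and at least $(t+1)r$ edges. Hence $(t+1)r\le t(r+h)$, that is, $r\le th$. Suppose next that $r$ of them lie in a particular $Q_k$, where $k\in I$. Each is adjacent to at least $t+1$ of the other $h-1$ sets, and contracting only those sets gives $r\le t(h-1)$. The total is at most $th+ht(h-1)=th^2$.

So at most $g$ variables beat $p$, and $p$ is never discarded. The marked vertex $p$ belongs to $S(J)$. ∎

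The mark found by Lemma 5 may have any level, and there may be unboundedly many pivots of level 2 or more. Merely repeating the lemma therefore need not finish the game. Instead we use many marks of one level to find a mark of a smaller level. Let
$$m=a\,4^d .$$
The following recursive procedure makes our moves, and it returns a set of vertices of the position in which it began.

> **procedure** $\mathit{sweep}(k)$:
>
> 1. Let $J$ be the current position.
> 2. If $k=0$, apply Lemma 4 to $J$. If it yields a tree decomposition, stop the entire play. Otherwise set $W\leftarrow S(J)$.
> 3. If $k>0$, call $\mathit{sweep}(k-1)$ successively $m$ times, obtaining sets $W_1,\ldots,W_m$. Then set $W\leftarrow Y(J,\,W_1\cup\cdots\cup W_m)$.
> 4. Run through the vertices of $\bigcup_{v\in W}v^+$, making a move at each one that is still in the current position.
> 5. Return $W$.

It is important that the paths in step 3 are computed in the old position $J$, which contains all the sets $W_i$.

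**Lemma 6.** *If $\mathit{sweep}(k)$ returns, where $0\le k\le d$, then its set $W$ contains a marked vertex of level at most $d-k$. In particular, $\mathit{sweep}(d)$ never returns.*

*Proof.* The case $k=0$ is Lemma 5. Let $k>0$ and $j=d-k$, and suppose that $W$ contains no marked vertex of level at most $j$. By induction each $W_i$ contains a marked vertex $v_i$ of level at most $j+1$. Since $W_i\subseteq W$, the level is exactly $j+1$; say $v_i\in D(p_i)$.

Different pivots of level $j+1$ have their sets $D(p)$ in different components of $G_j$. By Lemma 3, there are consequently at most $4^j$ different pivots among $p_1,\ldots,p_m$.

The vertices $v_i$ are distinct, because $v_i$ is present when the $i$th call begins and absent when it ends. Fix a pivot $p$, and consider the indices $i$ with $p_i=p$. If $p\in v_i^+$, then $p$ is absent after step 4 of the $i$th call. By (2) no later position meets $D(p)$, so $i$ is the last of these indices. For all the others, (1) gives $v_i\in p^+\setminus\{p\}$. Thus $p$ occurs at most $a$ times.

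It follows that $m\le a\,4^j<a\,4^d$, a contradiction. The last assertion holds because no vertex has level 0. ∎

The set returned by $\mathit{sweep}(k)$ has at most $(4m)^kb$ elements. By induction the call makes at most $2a(4m)^kb$ moves, since
$$m\cdot2a(4m)^{k-1}b+a(4m)^kb\le 2a(4m)^kb .$$
These two bounds do not depend on any assumption about the depth of $F$. Hence $\mathit{sweep}(d)$ always makes at most
$$M=2a(4m)^d\,b=2^{O((d+t)^2)}$$
moves. If the depth is at most $d$, then whatever the opponent does, the play ends with treewidth at most $w$ or with nothing left.

## 3. Programming details

A branching tree could be built by following every reply of the opponent, but this would not give linear time. An offspring may have many small components, and step 3 would search the large position $J$ again for each of them. Lemma 1 removes the difficulty, because all but one of those components have smaller depth than $F$.

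For $0\le e\le d$ we define a procedure $\mathit{build}_e$, which takes a connected formula $F$ and either returns a branching tree or fails. Procedure $\mathit{build}_0$ returns a leaf if Lemma 4 yields a tree decomposition, and fails otherwise.

For $e>0$, procedure $\mathit{build}_e$ first computes the sets $v^+$, failing if the dismantling gets stuck. It then starts $\mathit{sweep}(d)$ on $F$ and responds to it as follows.

- If the sweep stops with a tree decomposition, the current position becomes a leaf.
- If the sweep returns, the procedure fails.
- If the sweep moves at $v$, the current position becomes a node labeled $v$. For each offspring at $v$, apply $\mathit{build}_{e-1}$ to all its components and attach the trees that are returned. If two or more components of the same offspring fail, the procedure fails. If exactly one fails, resume a copy of the sweep with that component as the next position.

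We claim that $\mathit{build}_e$ succeeds whenever $\operatorname{depth}(F)\le e$. If $F$ has treewidth at most $t$, it becomes a leaf at once. Otherwise $e>0$, and $F$ has an optimal vertex $p$. By Lemma 1, every component encountered that does not contain $p$ has depth at most $e-1$, so by induction $\mathit{build}_{e-1}$ succeeds on it. At most one component of each offspring contains $p$. The dismantling succeeds by Lemma 2, and the sweep never returns by Lemma 6. This proves the claim.

The tree returned by $\mathit{build}_e$ has height at most $eM$, so we may take $\Delta=dM$.

The sweep is resumed in at most one component of each offspring. Therefore one call of $\mathit{build}_e$, apart from its recursive calls, examines fewer than $2^{M+1}$ offspring. For each of them it performs a bounded number of linear-time operations on subgraphs of $F$. It also calls $\mathit{build}_{e-1}$ on components whose sizes add up to at most $|F|$. (Each component is renumbered when it is extracted, so that work on it depends only on its own size.) By induction on $e$, the running time is $O(|F|)$, whether or not the call succeeds.

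We apply $\mathit{build}_d$ to every component of the input, and report (a) if any call fails. Otherwise it remains to evaluate the trees. Their formulas at distance $l$ from the roots have total size at most $2^l|F|$, so the total size of all their formulas is $O(|F|)$.

Let $J$ be the formula at a node, or one of its offspring. The *pending* clauses of $J$ are those deleted by moves at clauses on the way down to $J$. They form a set $A$ with $|A|\le\Delta$. For $B\subseteq A$, let
$$\mathit{count}[J,B]$$
be the number of assignments to the variables of $J$ that satisfy $J$, and that make a literal true in precisely those pending clauses that belong to $B$. Only literals on variables of $J$ are considered here. These tables have bounded size, and they are filled from the bottom up by four rules.

If $J$ is the disjoint union of $J_1$ and $J_2$, then
$$\mathit{count}[J,B]=\sum_{B_1\cup B_2=B}\mathit{count}[J_1,B_1]\,\mathit{count}[J_2,B_2].$$
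This combines the components of an offspring one at a time. We start from the formula with no vertices, whose entry is 1 at $B=\emptyset$ and 0 elsewhere.

If the node $J$ is labeled with a clause $c$, then
$$\mathit{count}[J,B]=\mathit{count}[J-c,\;B\cup\{c\}].$$

If it is labeled with a variable $x$, let $J_s$ be the offspring for $x=s$, and let $A_s$ be the set of pending clauses satisfied by that value. Then
$$\mathit{count}[J,B]=\sum_{s\in\{0,1\}}\ \sum_{B'\cup A_s=B}\mathit{count}[J_s,B'].$$

If $J$ is a leaf, restrict the pending clauses to the variables of $J$. Add the restricted clauses of $B$ to $J$, and add unit clauses that falsify all literals of the other restricted clauses. The solutions of the resulting formula are exactly the assignments to be counted. That formula has size $O(|J|)$, and the decomposition of $J$ extends to one of width at most $w+\Delta$. Hence the algorithms of [5, 6] apply.

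The restrictions and the sets $A_s$ are found by scanning the original occurrence lists of the variables concerned. Each variable belongs to a bounded number of nodes, so this also takes linear time.

The number of solutions of $F$ is the product of the values $\mathit{count}[C,\emptyset]$ over its components $C$. With $n$ variables, all table entries are at most $2^n$. To decide satisfiability we record only whether each entry is nonzero, replacing sums by *or* and products by *and*; then no large numbers are needed. The theorem is proved. ∎

(Some authors merge clauses that become equal when they define backdoors. The theorem covers their convention too. If the input has no repeated clauses, setting at most $d$ variables creates at most $2^d$ copies of any clause. Copies of a nonempty clause lie in the same component, and putting all copies into every bag that contains the clause turns width $t$ into width less than $2^d(t+1)$. So it suffices to increase $t$.)

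## Concluding remarks

The constants are far too large for practical use; the bound on the size of the tree is already doubly exponential in $d$ and $t$. The algorithm also does not determine the depth exactly, and its trees may branch at clauses even when a shallow tree that uses only variables exists.

Lemma 2 is essential to the method. For this reason the theorem does not include the results of [13] on Horn and 2CNF formulas, whose incidence graphs can be dense. It would be interesting to know whether linear time is still possible when each leaf may be Horn, or 2CNF, or of bounded treewidth, independently of the others.

## References

[1] Knuth, D. E.: Nested satisfiability. Acta Informatica **28**, 1–6 (1990)

[2] Hansen, P., Jaumard, B., Plateau, G.: An extension of nested satisfiability. Les Cahiers du GERAD G-93-27 (1993)

[3] Kratochvíl, J., Křivánek, M.: Satisfiability of co-nested formulas. Acta Informatica **30**, 397–403 (1993)

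[4] Biedl, T., Henderson, P.: Nested SAT graphs have treewidth three. Technical Report CS-2004-70, University of Waterloo (2004)

[5] Arnborg, S., Lagergren, J., Seese, D.: Easy problems for tree-decomposable graphs. J. Algorithms **12**, 308–340 (1991)

[6] Samer, M., Szeider, S.: Algorithms for propositional model counting. J. Discrete Algorithms **8**, 50–64 (2010)

[7] Gaspers, S., Szeider, S.: Strong backdoors to nested satisfiability. SAT 2012, LNCS **7317**, 72–85 (2012)

[8] Gaspers, S., Szeider, S.: Strong backdoors to bounded treewidth SAT. FOCS 2013, 489–498 (2013)

[9] Fomin, F. V., Lokshtanov, D., Misra, N., Ramanujan, M. S., Saurabh, S.: Solving $d$-SAT via backdoors to small treewidth. SODA 2015, 630–641 (2015)

[10] Bilyk, O., Munduzbaev, A., Sharma, R., Siam, M.: Strong backdoor to forests is FPT: Tight linear-time FPT for essentially general SAT. arXiv:2611.12321 (2026)

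[11] Dreier, J., Ganian, R., Gründel, M., Sharma, R., Wietheger, S.: Solving SAT via treewidth backdoors in linear time: Beyond sparsity. arXiv:2610.18540 (2026)

[12] Mählmann, N., Siebertz, S., Vigny, A.: Recursive backdoors for SAT. MFCS 2021; arXiv:2102.04707 (2021)

[13] Dreier, J., Ordyniak, S., Szeider, S.: SAT backdoors: Depth beats size. ESA 2022; arXiv:2202.08326 (2022)

[14] Robertson, N., Seymour, P. D.: Graph minors. V. Excluding a planar graph. J. Combin. Theory Ser. B **41**, 92–114 (1986)

[15] Perković, L., Reed, B.: An improved algorithm for finding tree decompositions of small width. Int. J. Found. Comput. Sci. **11**, 365–371 (2000)

[16] Adler, I., Dorn, F., Fomin, F. V., Sau, I., Thilikos, D. M.: Faster parameterized algorithms for minor containment. Theoret. Comput. Sci. **412**, 7018–7028 (2011)
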